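\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{fact}{Fact}
\newtheorem*{problem}{Problem}
\newcommand{\Gk}{{\mathcal G}_{k}}
\newcommand{\Sk}{{\mathfrak G}_{k}}

\begin{document}

\title{Invariant relations on Grassmannians of spherical buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $\Delta$ be an infinite thick irreducible spherical building of rank at least $3$,
classical or exceptional, and let $\Gk$ be any of its Grassmannians.
Consider a non-trivial relation on $\Gk$ defined by an arbitrary set of Weyl distances.
We show that every bijection of $\Gk$ preserving this relation in both directions
is induced by an automorphism of $\Delta$. The only exceptions are the relations which
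the dual polar space of a parabolic quadric inherits from a half-spin space.
The same problem is solved for relations between two Grassmannians.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Delta$ be a thick irreducible spherical building of rank $n\ge 3$ \cite{Tits}.
Its vertices of type $k$ form the {\it Grassmannian} $\Gk$.
This is the point set of the {\it shadow space} $\Sk$,
where a line consists of the vertices completing a given panel of cotype $k$ to a chamber.
The mutual position of two vertices is described by their Weyl distance.
We call a relation $R\subset \Gk\times{\mathcal G}_{l}$ {\it invariant}
if it consists of all pairs whose Weyl distance belongs to a given set.
The {\it trivial} relations are the empty one, the full one and, for $k=l$,
the equality and its negation.

Chow's theorem \cite{Chow} and its extensions recover $\Delta$ from one such relation,
the collinearity. Many other characterizations of automorphisms rest on this.
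For example, Pankov \cite{Pankov} describes the bijections of polar Grassmannians
sending base subsets to base subsets by showing that they preserve
the collinearity or the weak adjacency.

\begin{problem}{\rm
For which invariant relations is every bijection preserving the relation
induced by an automorphism of $\Delta$?
}\end{problem}

For classical buildings, the problem was studied for
opposition \cite{BH,KV}, bounded distance \cite{Lim}
and certain intersection relations \cite{LPW}.
The most general results are due to De Schepper and Van Maldeghem.
They treat a single Weyl distance or an incidence condition
in projective spaces \cite{DV1} and, under a technical restriction, in polar spaces \cite{DV2},
where two classes of exceptions appear; see also \cite{DP}.
For exceptional buildings, the results known to us concern opposition:
Busch and Van Maldeghem \cite{BV}, continuing \cite{KV}, cover
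the types $\textsf{F}_4$, $\textsf{E}_6$
and some of the Grassmannians of types $\textsf{E}_7$, $\textsf{E}_8$.
If $\Delta$ is finite then the problem is a question on overgroups of a finite primitive group,
and these are described in \cite{LPS} by means of the classification of finite simple groups.

In the present paper we solve the problem for all infinite buildings,
all their Grassmannians and all invariant relations.

We work with the whole group $H$ of bijections preserving the relation.
First we show that the $H$-images of a suitable shadow, which turns out to be a line,
pairwise meet in at most one point. We call them blocks.
A block is then invariant under the stabilizer of any two of its points.
Using root groups, we deduce that it is a line or is contained in a hyperbolic line
of a thick polar space, and only a few geometries remain to be examined.
The round subsets used in the first step are modelled on
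the geometric lines and round-up triples and quadruples of \cite{KV,DV1,DV2}.

\section{Geometry of buildings}
From now on $\Delta$ is infinite. By \cite{Tits}, it is a Moufang building of type
$\textsf{A}_n$, $\textsf{C}_n$, $\textsf{D}_n$, $\textsf{E}_n$ or $\textsf{F}_4$,
and every panel is contained in infinitely many chambers.
We write $G$ for the group of type preserving automorphisms.
The invariant relations are the unions of $G$-orbits.
See \cite{AB} for the general properties of buildings and root groups used below.

\subsection{Cells and shadows}
Let $W$ be the Weyl group, $I=\{1,\dots,n\}$ the set of types in Bourbaki's numbering,
and $\delta$ the $W$-valued distance between chambers.
We realize $W$ by a reduced root system $\Phi$ with simple roots $\alpha_j$,
simple reflections $s_j$ and fundamental weights $\omega_j$.
We fix $k$, call the elements of $\Gk$ {\it points}, and put
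$$\lambda:=\omega_k,\qquad \lambda':=s_k\lambda,\qquad \Lambda:=W\lambda .$$
In type $\textsf{F}_4$ the symmetry of the Coxeter diagram allows us to suppose that $k\le 2$.

For a chamber $c$ and a point $x$ we define
$\rho_c(x):=\delta(c,d)\lambda$, where $d$ is any chamber containing $x$.
By means of $\rho_c$, the points of an apartment containing $c$ are identified with $\Lambda$.
The fibres of $\rho_c$ are the {\it cells} of $c$.
All of them are infinite except the single point $\rho_c^{-1}(\lambda)$.
A subset of $\Gk$ is {\it cellular} if it is a union of cells of some chamber.
For $J\subset I$, the {\it shadow} of the $J$-residue containing $c$ is
$\rho_c^{-1}(W_J\lambda)$. For $J=\{k\}$ it is a line.

In type $\textsf{C}_n$ the roots are $\pm e_a\pm e_b$ and $\pm 2e_a$.
An apartment is defined by a base of the associated polar space.
The elements of this base correspond to the vectors $\pm e_a$,
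and the singular subspace spanned by $k$ of them corresponds to their sum.

Define $\pi_j:\Lambda\to\Lambda$ by
$\pi_j\mu=s_j\mu$ if $(\mu,\alpha_j)\ge 0$ and $\pi_j\mu=\mu$ otherwise.
Let $M$ be the monoid generated by all $\pi_j$
(this is the usual action of the $0$-Hecke monoid). We have
\begin{equation}\label{eq1}
\pi_j(w\lambda)=\pi_j(s_jw\lambda)=s_jw\lambda
\quad\mbox{if } s_jw \mbox{ is longer than } w.
\end{equation}

\begin{lemma}\label{l-hecke}
{\rm (1)} For every chamber $c$, every finite set of points $A$ and every $m\in M$
there is a chamber $d$ such that $\rho_d=m\rho_c$ on $A$.

{\rm (2)} If $c$ is the projection of a chamber $d$ on a residue,
then there is $m\in M$ such that $\rho_d=m\rho_c$ on the shadow of this residue.
\end{lemma}

\begin{proof}
(1) It is sufficient to consider $m=\pi_j$.
Choose a chamber through each point of $A$.
Take $d$ in the $\{j\}$-residue of $c$, distinct from the projections of these chambers,
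and apply \eqref{eq1}.

(2) For every chamber $e$ of the residue we have $\delta(d,e)=\delta(d,c)\delta(c,e)$,
and the lengths add. By \eqref{eq1}, we can take for $m$
the product of the $\pi_j$ along a reduced word for $\delta(d,c)$.
\end{proof}

\subsection{Root groups}
Let $\Sigma$ be an apartment containing $c$.
Denote by $T$ its pointwise stabilizer in $G$, by $U_\alpha$ $(\alpha\in\Phi)$ its root groups,
and by $U$ the group generated by the $U_\alpha$ with $\alpha>0$.
Let $x$ be a point of $\Sigma$. The following properties are standard.
\begin{enumerate}
\item[$\bullet$] If $(x,\alpha)\ge 0$ then $U_\alpha$ fixes $x$.
Otherwise $U_\alpha$ acts freely on the infinite set $U_\alpha x$, and
$U_\alpha x\cup\{s_\alpha x\}$ is an orbit of $\langle U_\alpha,U_{-\alpha}\rangle$.
This orbit is a line if $x$ and $s_\alpha x$ are collinear.
\item[$\bullet$] The cells of $c$ are the orbits of $U$.
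The subgroup generated by the $U_\alpha$ with $\alpha>0$ and $(x,\alpha)<0$
is sharply transitive on the cell of $x$.
\item[$\bullet$] If $\alpha>0$ is not a combination of the $\alpha_j$, $j\in J$,
then $U_\alpha$ fixes every chamber of the $J$-residue of $c$.
\item[$\bullet$] If $\alpha$ belongs to a subsystem of type $\textsf{A}_2$ then
$U_\alpha$ is a root group of a Moufang plane, and $T$ is transitive on $U_\alpha\setminus\{1\}$.
This applies to all roots except $\pm 2e_a$ in type $\textsf{C}_n$.
\end{enumerate}
The next lemma is familiar for algebraic groups.
We need it for all our buildings, including those over division rings with finite centre.

\begin{lemma}\label{l-torus}
{\rm (1)} $T$ fixes no point outside $\Sigma$.

{\rm (2)} Every subgroup $V\subset U$ normalized by $T$ is the product,
in any prescribed order, of the groups $V\cap U_\alpha$, $\alpha>0$.
\end{lemma}

\begin{proof}
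A {\it section} of a group with a $T$-action is a quotient of two $T$-invariant subgroups;
isomorphisms of sections are required to commute with $T$.
We construct a $T$-invariant central series $U=Z_1\supset\dots\supset Z_{N+1}=1$
and attach a positive root $\beta_r$ to each factor $Z_r/Z_{r+1}$, so that
\begin{enumerate}
\item[(a)] $Z_r=(Z_r\cap U_{\beta_r})Z_{r+1}$, and
$Z_r\cap U_\alpha\subset Z_{r+1}$ if $\alpha\ne\beta_r$;
\item[(b)] $T$ acts non-trivially on each non-zero section of a factor, and
factors attached to distinct roots have no isomorphic non-zero sections.
\end{enumerate}

Let $D$ be an infinite division ring, $\tau:D^*\to T$ a homomorphism,
and $A$ an abelian group with a $T$-action.
We say that $\tau$ has {\it degree} $0$ on $A$ if it acts trivially.
It has degree $d>0$ if, with the convention $\tau(0)=0$,
$$\sum_{\emptyset\ne X\subset\{0,\dots,d\}}(-1)^{|X|}\,\tau\Big(\sum_{i\in X}t_i\Big)=0
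\quad\mbox{in }{\rm End}(A)$$
for all $t_0,\dots,t_d\in D$. It has degree $-d$ if this holds for $t\mapsto\tau(t^{-1})$.
The identity is satisfied if $\tau(t)$ acts as $\varphi(t,\dots,t)$,
where $\varphi$ is additive in each of its $d$ arguments.
These properties pass to sections.

Suppose that $A\ne 0$. Then $\tau$ cannot have both degree $0$ and a non-zero degree:
choosing the $t_i$ with all subsums non-zero, we would get $-1=0$ in ${\rm End}(A)$.
Nor can it have both degrees $1$ and $-1$.
Indeed, $\tau$ would embed the ring $D$ in ${\rm End}(A)$, and we would have
$(t+1)^{-1}=t^{-1}+1$, hence $t^3=1$, for all $t\ne 0,-1$.
By Jacobson's commutativity theorem, $D$ would be a finite field.

The classification \cite{Tits} leaves two cases.

(i) $\Delta$ is of type $\textsf{D}_n$, $\textsf{E}_n$, $\textsf{F}_4$
or is associated with a non-embeddable polar space.
Then it comes from an algebraic group with reduced relative root system,
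or from a mixed group of type $\textsf{F}_4$.
After replacing $\Phi$ by its dual if necessary,
the commutator relations are governed by $\Phi$,
the root groups are vector spaces over an infinite field $D$,
and a split torus acts on $U_\alpha$ through the character $\alpha$.
Ordering the positive roots by height, we get a central series satisfying (a)
whose factors are the root groups.
For distinct positive roots $\alpha,\beta$ some cocharacter has
degree $0$ on $U_\alpha$ and positive degree on $U_\beta$. This gives (b).

(ii) $\Delta$ is associated with a vector space $E$ over an infinite division ring $D$,
or with a sesquilinear or pseudo-quadratic form on $E$ with anti-automorphism $\sigma$.
The apartment decomposes $E$ into weight spaces.
These are one-dimensional spaces of weights $e_a$ in the first situation.
In the second, they are one-dimensional spaces of weights $\pm e_a$
and their common orthogonal complement, of weight $0$.
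Let $\tau_a(t)$ multiply the base vector of weight $e_a$ by $t$,
multiply the dual base vector of weight $-e_a$ (if there is one) by $(t^\sigma)^{-1}$,
and be the identity on the other summands.
On the endomorphisms of $E$ of weight $\mu\ne 0$, conjugation by $\tau_a$ has degree $(\mu,e_a)$.

For $u\in U_\alpha$ the endomorphism $u-1$ has weight $\alpha$,
except that for $\alpha=2e_a$ it has components of weights $e_a$ and $2e_a$.
We attach both these weights to the root $2e_a$.
Order the positive weights by height and filter $U$ by the first weight occurring in $u-1$.
This is a central series, and (a) holds since $U$ is the product of the root groups.
Each factor embeds in the group of endomorphisms of the corresponding weight.
If two positive weights are attached to distinct roots, then for some $a$
either precisely one of their $a$-th coordinates is zero,
or these coordinates are $1$ and $-1$. This gives (b).

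Now we prove (1). A point outside $\Sigma$ is $ux$, where $x\in\Sigma$ and
$u\ne 1$ belongs to the $T$-invariant group which is sharply transitive on the cell of $x$.
If $T$ fixes $ux$ then it centralizes $u$, contrary to (b).

We prove (2) for the image of $V$ in $U/Z_{r+1}$ by induction on $r$.
Denote images by bars and put $Z=\overline{Z}_r$.
By the inductive hypothesis, $\overline{V}$ is the product, in the prescribed order,
of the groups $\overline{V}\cap\overline{U}_\alpha Z$.
We have $Z\subset\overline{U}_{\beta_r}$.
If $\alpha\ne\beta_r$ then $\overline{U}_\alpha Z$ is a direct product by (a),
and its two factors have no isomorphic non-trivial sections by (b).
Goursat's lemma gives
$$\overline{V}\cap\overline{U}_\alpha Z=(\overline{V}\cap\overline{U}_\alpha)(\overline{V}\cap Z).$$
Since $\overline{V}\cap Z$ is central, it can be absorbed in
$\overline{V}\cap\overline{U}_{\beta_r}$.
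\end{proof}

\subsection{Shadow spaces and symps}
In what follows, an automorphism of $\Delta$ need not preserve types.

\begin{fact}[{\cite[\S 3]{Cohen2}, see also \cite[\S 1]{BV}}]\label{f-coll}
Every collineation of $\Sk$ is induced by an automorphism of $\Delta$.
\end{fact}

In types $\textsf{C}_n$ and $\textsf{F}_4$ we reserve the word {\it symp}
for the shadows of the $J$-residues, where
$$J=\begin{cases}
\{k,\dots,n\}&\mbox{for }\textsf{C}_n,\ k<n,\\
\{n-1,n\}&\mbox{for }\textsf{C}_n,\ k=n,\\
\{k,\dots,3\}&\mbox{for }\textsf{F}_4,\ k\le 2.
\end{cases}$$
Symps are thick polar spaces of rank at least $2$, and every line is contained in a symp.
The pairs of non-collinear points lying in a common symp form one $G$-orbit.
Points collinear with $x$ and distinct from it will be called {\it neighbours} of $x$.

\begin{fact}[see \cite{Cohen1}]\label{f-meta}
Suppose that $\Delta$ is of type {\rm $\textsf{F}_4$} and $k=1$.
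\begin{enumerate}
\item[(1)] Let $w$ be a point outside a symp $\Xi$.
Either $w$ has no neighbours in $\Xi$ and shares a symp with precisely one point of $\Xi$,
or its neighbours in $\Xi$ form a line $L_w$.
In the latter case, a point of $\Xi$ shares a symp with $w$ if and only if
it is collinear with all points of $L_w$.
\item[(2)] Two points which share no symp have at most one common neighbour.
\item[(3)] For every point there is a point at distance $3$ from it in the collinearity graph.
\end{enumerate}
\end{fact}

\subsection{Extendable Grassmannians}
We say that $\Gk$ is {\it extendable} in the following two cases.
In each of them there are a larger building $\widetilde\Delta$ and
bijections $x\mapsto x^+$, $x\mapsto x^-$ of $\Gk$ onto two Grassmannians of $\widetilde\Delta$.
\begin{enumerate}
\item[(\textsf{S})]
$\Delta$ is the building of a non-degenerate alternating form and $k=1$.
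Here $\widetilde\Delta$ is the building of type $\textsf{A}_{2n-1}$ of the underlying vector space,
$x^+=x$ and $x^-=x^\perp$.
\item[(\textsf{P})]
$\Delta$ is the building of a parabolic quadric
(a non-singular quadratic form of Witt index $n$ in dimension $2n+1$) and $k=n$.
This quadric is a hyperplane section of a hyperbolic quadric,
whose building $\widetilde\Delta$ is of type $\textsf{D}_{n+1}$.
Here $x^+$ and $x^-$ are the maximal singular subspaces of the two families containing $x$.
\end{enumerate}
In both cases $x^+$ is incident with $y^-$ if and only if $x$ and $y$ are equal or collinear.
A relation on $\Gk$ is {\it of sign} $\varepsilon$ $(\varepsilon=+,-)$
if it depends only on the Weyl distance between $x^+$ and $y^\varepsilon$.
In the case (\textsf{S}), the relations of sign $+$ are trivial, and
the non-trivial relations of sign $-$ are the orthogonality and its negation.
In the case (\textsf{P}), let $d$ be the codimension of $x\cap y$ in $x$.
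The relations of signs $+$ and $-$ are those depending only on
$\lceil d/2\rceil$ and $\lfloor d/2\rfloor$, respectively.

The classification of polar spaces \cite[Chapters 8 and 9]{Tits} implies the following.

\begin{fact}\label{f-par}
If $\Delta$ is of type {\rm $\textsf{C}_n$}, $k=n$ and the symps are symplectic quadrangles,
then $\Delta$ is the building of a parabolic quadric.
\end{fact}

\section{Results}
Recall that $\Delta$ is an infinite thick irreducible spherical building of rank at least $3$.

\begin{theorem}\label{t1}
Let $R$ be a non-trivial invariant relation on $\Gk$.
Every bijection of $\Gk$ preserving $R$ in both directions is induced by an automorphism of $\Delta$,
unless the case {\rm (\textsf{P})} is realized and $R$ is of sign $+$.
In that case, the bijections preserving $R$ are precisely
the collineations of the half-spin space formed by all $x^+$.
\end{theorem}

\begin{theorem}\label{t2}
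Let $R\subset\Gk\times{\mathcal G}_l$ be a non-trivial invariant relation.
Let $f$ and $f'$ be bijections of $\Gk$ and ${\mathcal G}_l$ such that
$$(x,y)\in R\;\Longleftrightarrow\;(f(x),f'(y))\in R.$$
Then $f$ and $f'$ are induced by one automorphism of $\Delta$,
unless $k=l$, the Grassmannian is extendable and $R$ is of sign $\varepsilon\in\{+,-\}$.
In that case, there is an automorphism $g$ of $\widetilde\Delta$ such that
$f(x)^+=g(x^+)$ and $f'(y)^\varepsilon=g(y^\varepsilon)$ for all $x,y$.
\end{theorem}

The exceptions are genuine, since every type preserving automorphism of $\widetilde\Delta$
defines such a pair $f,f'$. Both theorems will be deduced from the following one.

\begin{theorem}\label{t3}
Let $H$ be a group of bijections of $\Gk$ containing $G$.
Suppose that there is a subset $Y\subset\Gk$ such that $Y$ and its complement
have at least two elements each, and $h(Y)$ is cellular for every $h\in H$.
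Then either all elements of $H$ are induced by automorphisms of $\Delta$,
or $\Gk$ is extendable and all of them are induced, via $x\mapsto x^+$,
by automorphisms of $\widetilde\Delta$.
\end{theorem}

\begin{rem}{\rm
Theorem \ref{t1} contains an analogue of the Beckman--Quarles theorem.
Suppose that $\Sk$ is not a projective space, and let $d>0$ be a distance
occurring in its collinearity graph.
Then every bijection preserving the distance $d$ in both directions is a collineation,
unless the case (\textsf{P}) is realized and $d=n$ is odd.
}\end{rem}

\section{Round subsets and blocks}
In Subsections 4.1--4.3 the group $H$ is as in Theorem \ref{t3}.

\subsection{Round subsets}
We call $Y\subset\Gk$ {\it admissible} if $h(Y)$ is cellular for all $h\in H$.
For example, the points related to a fixed point by an $H$-invariant relation
form an admissible subset.
We call $\Omega\subset\Lambda$ admissible if $\rho_c^{-1}(\Omega)$ is admissible;
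this does not depend on $c$, since $G\subset H$.
A subset $S\subset\Gk$ is {\it round} if
$$|S\cap Y|\le 1\quad\mbox{or}\quad|S\setminus Y|\le 1$$
for every admissible $Y$.
The group $H$ permutes the round subsets. By hypothesis, $\Gk$ is not round.

\begin{prop}\label{p1}
There is a proper subset $J\subset I$, containing $k$ and all nodes of the diagram
non-adjacent to $k$, with the following properties.
The shadow $F$ of a $J$-residue is round, and
$$|h(F)\cap F|\ge 2\;\Longrightarrow\;h(F)=F$$
for every $h\in H$.
\end{prop}

\begin{proof}
For $\mu,\nu\in\Lambda$ we write $\mu\equiv\nu$ if
$$m\mu\in\Omega\;\Longleftrightarrow\;m\nu\in\Omega$$
for all $m\in M$ and all admissible $\Omega$.
This is an equivalence relation, and $\mu\equiv\nu$ implies $m\mu\equiv m\nu$. Put
$$J:=\{\,j\in I:\pi_j\lambda'\equiv\lambda'\,\}.$$
If $j=k$ or $j$ is non-adjacent to $k$ then $\pi_j\lambda'=\lambda'$, so $j\in J$.
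We claim that for $\mu\ne\lambda$
\begin{equation}\label{eq2}
\mu\equiv\lambda'\;\Longleftrightarrow\;\mu\in W_J\lambda .
\end{equation}
A reduced word for the shortest $w$ with $\mu=w\lambda$ ends with $s_k$.
By \eqref{eq1}, we have $\mu=m\lambda'$ with $m=\pi_{j_1}\cdots\pi_{j_r}$,
and $\mu\in W_J\lambda$ if and only if all $j_t$ belong to $J$.
If they do then $\mu\equiv\lambda'$ by induction on $r$.
Conversely, let $m\lambda'\equiv\lambda'$. Then $m^N\lambda'\equiv\lambda'$ for all $N$.
Each $\pi_j$ subtracts a non-negative multiple of $\alpha_j$.
Hence, for large $N$, the weight $\nu=m^N\lambda'$ is fixed by $m$ and by every $\pi_{j_t}$.
Thus $\pi_{j_t}\lambda'\equiv\pi_{j_t}\nu=\nu\equiv\lambda'$, and \eqref{eq2} is proved.

Let $F$ be the shadow of a $J$-residue ${\mathcal R}$ and let $d$ be any chamber.
By Lemma \ref{l-hecke}(2) and \eqref{eq2}, there is $m\in M$ such that
$\rho_d(x)\equiv m\lambda'$ for all $x\in F$ except possibly one.
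So $F$ is round, and in particular $J\ne I$.

Now let $S$ be a round subset containing two distinct points $x,y\in F$.
Take a chamber $c\in{\mathcal R}$ containing neither of them;
then $\rho_c(x)\equiv\rho_c(y)\equiv\lambda'$.
Suppose that distinct points $z,z'\in S\setminus F$ lie in the same cell of $c$.
By \eqref{eq2}, $\rho_c(z)\not\equiv\lambda'$.
Applying Lemma \ref{l-hecke}(1) to $\{x,y,z,z'\}$, we get an admissible subset
separating $x,y$ from $z,z'$, which is impossible.
Therefore $|S\setminus F|\le|\Lambda|$.

Consequently, if $|h(F)\cap F|\ge 2$ then the symmetric difference $A=h(F)\,\triangle\,F$
has at most $2|\Lambda|$ elements. Choose such an $h$ with $|A|$ maximal.
All orbits of the stabilizer $G_{\mathcal R}$ on $\Gk$ are infinite,
since every point lies in an infinite cell of some chamber of ${\mathcal R}$.
By Neumann's separation lemma \cite{Neumann}, a group without finite orbits
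moves any finite set off itself.
So there is $g\in G_{\mathcal R}$ with $g(A)\cap A=\emptyset$. Since $g(F)=F$,
$$|h^{-1}gh(F)\,\triangle\,F|=|gh(F)\,\triangle\,h(F)|=|g(A)\,\triangle\,A|=2|A|.$$
As $F$ is infinite, $h^{-1}gh(F)$ meets $F$ in at least two points.
The maximality of $|A|$ forces $A=\emptyset$.
\end{proof}

\begin{rem}{\rm
The last step is an instance of the known principle that
a uniformly almost invariant set is close to an invariant one \cite{BPP}.
}\end{rem}

\subsection{Blocks}
We fix $J$ and $F$ as in Proposition \ref{p1}.
The subsets $h(F)$, $h\in H$, will be called {\it blocks}.
They are infinite and round, and two distinct blocks have at most one common point.
We will use the following consequence throughout:
{\it an element of $H$ which sends two points of a block into this block stabilizes it}.

The blocks $g(F)$, $g\in G$, are called {\it standard}.
Every line is contained in a standard block,
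so no two points of a non-standard block are collinear.
Two distinct points $x,y$ are {\it joined} if they lie in a block; this block is denoted by $[xy]$.
The points joined with a given point form an admissible subset.

\begin{lemma}\label{l-block}
Let $S$ be a non-standard block and let $\Sigma$ be an apartment.
\begin{enumerate}
\item[(1)] If a root group $U_\alpha$ of $\Sigma$ stabilizes $S$,
$x\in S\cap\Sigma$ and $(x,\alpha)<0$, then $s_\alpha x\in S$.
\item[(2)] $\Sigma$ contains at most two points of $S$.
\item[(3)] If the shadow of a residue contains two points of $S$ then it contains $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The block contains all but at most one of the points of the infinite orbit
$U_\alpha x\cup\{s_\alpha x\}$ of $\langle U_\alpha,U_{-\alpha}\rangle$.
Hence this group stabilizes $S$.

(2) Suppose that $\Sigma$ contains three points of $S$.
Let $\Psi$ be the set of roots whose root groups stabilize $S$.
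For each root $\alpha$, one of the groups $U_{\pm\alpha}$ fixes two of the three points,
so $\alpha\in\Psi$ or $-\alpha\in\Psi$.
Choose a chamber of $\Sigma$ for which the number of positive roots in $\Psi$ is maximal.
Then all simple roots belong to $\Psi$;
otherwise, passing to an adjacent chamber would increase this number.
By (1), $S\cap\Sigma$ is closed under the moves $x\mapsto s_jx$ with $(x,\alpha_j)<0$.
From any $x\ne\lambda$ such moves lead to $\lambda'$ and then to $\lambda$.
These two points are collinear, a contradiction.

(3) Let $K$ be the type of the residue and suppose that $z\in S$ is not in its shadow.
We work in an apartment containing $z$ and a chamber $c$ of the residue.
Put $\phi=\sum_{j\notin K}\omega_j$.
Write $z=w\lambda$, choosing $w$ in its coset modulo $W_{I\setminus\{k\}}$ so that
$(w^{-1}\phi,\alpha_j)\ge 0$ for all $j\ne k$.
Since $w\notin W_K$, the weight $w^{-1}\phi$ is not dominant.
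Thus the root $\alpha=-w\alpha_k$ satisfies $(\phi,\alpha)>0$.
Then $U_\alpha$ fixes the shadow pointwise, and hence stabilizes $S$.
But $U_\alpha z$ is an infinite subset of the line through $w\lambda$ and $w\lambda'$,
a contradiction.
\end{proof}

Two distinct points form a {\it reflection pair} if they are interchanged by a reflection
of an apartment containing them. The choice of apartment is irrelevant,
since the stabilizer in $G$ of two points is transitive on the apartments containing them.

\begin{prop}\label{p2}
Let $x,y$ be distinct points of a non-standard block $S$,
and let $\Sigma$ be an apartment containing them.
\begin{enumerate}
\item[(1)] There is a root $\beta$ such that $y=s_\beta x$ and $(x,\beta)>0$.
\item[(2)] If $\beta$ belongs to a subsystem of type {\rm $\textsf{A}_2$} then $U_\beta y\subset S$.
\item[(3)] If $c$ is a chamber of $\Sigma$ containing $x$,
then every $z\in S$ with $\rho_c(z)=\rho_c(y)$ belongs to $U_\beta y$.
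\end{enumerate}
\end{prop}

\begin{proof}
First suppose that $c$ and $z\ne y$ are given as in (3).
Let $V$ be the stabilizer of $S$ in $U$. It is normalized by $T$, since $T$ fixes $x$ and $y$.
An element of $U$ sending $y$ to $z$ fixes $x$, so it belongs to $V$.
By Lemma \ref{l-torus}(2), there is a root $\alpha>0$ such that some $u\in V\cap U_\alpha$ moves $y$.
We show that $s_\alpha y=x$ for every such $\alpha$.

If $\alpha$ belongs to a subsystem of type $\textsf{A}_2$ then $U_\alpha\subset V$,
by the transitivity of $T$ on $U_\alpha\setminus\{1\}$.
Parts (1) and (2) of Lemma \ref{l-block} give $s_\alpha y=x$.
Otherwise $\Delta$ is of type $\textsf{C}_n$ and $\alpha=2e_a$.
The singular subspace $y$ is spanned by $-e_a$ and $k-1$ other base points,
and the latter span a subspace $A$ fixed by $u$.
The elements of $\Gk$ containing $A$ form the shadow of a residue,
and $y,uy$ are among them.
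By Lemma \ref{l-block}(3), $x$ contains $A$.
Since $x\in\Sigma$ is not collinear with $y$, we get $x=s_\alpha y$.

Thus $\alpha$ is unique, and we denote it by $\beta$.
Putting $V\cap U_\beta$ first in the product from Lemma \ref{l-torus}(2), we obtain
$z\in Vy\subset U_\beta y$. So all three assertions hold in this situation.

Since (1) and (2) do not depend on $\Sigma$, it remains to find one chamber $c$ containing $x$
and one $z\in S\setminus\{y\}$ with $\rho_c(z)=\rho_c(y)$.
Take an apartment containing $x$ and a third point of $S$,
and a chamber $c$ of it containing $x$.
By Lemma \ref{l-block}(2), this apartment does not contain $y$.
By Lemma \ref{l-torus}(1), some $t\in G$ fixes it pointwise and moves $y$.
Then $z=ty$ is as required.
\end{proof}

\begin{lemma}\label{l-sing}
Any two points of $F$ are collinear. Hence any two joined points form a reflection pair.
\end{lemma}

\begin{proof}
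Suppose that $F$ is not a line. Then some node $i\in J$ is adjacent to $k$.
Take any $j\in I\setminus J$. It is adjacent to $k$, and hence not to $i$.
In an apartment containing a chamber of the residue defining $F$, we consider the points
$$y=s_j\lambda',\qquad z=s_i\lambda'.$$
The vector $y-z$ is a combination of $\alpha_i$ and $\alpha_j$ with non-zero coefficients
of opposite signs, so it is not proportional to a root.
By Proposition \ref{p2}, no non-standard block contains $y$ and $z$.
Their Weyl distance is the double coset of $W_{I\setminus\{k\}}$
with shortest element $s_ks_js_is_k$.
Every element of this double coset involves $s_j$,
so no standard block contains $y$ and $z$ either.

We have $(y,\alpha_i)>0>(z,\alpha_i)$.
Thus $y$ is joined with no point of the infinite subset $U_{\alpha_i}z\subset F$.
Since $F$ is round,
\begin{equation}\label{eq3}
y\mbox{ is not joined with both }\lambda\mbox{ and }\lambda'.
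\end{equation}
The points $y,\lambda,\lambda'$ lie in the shadow of a $\{k,j\}$-residue.
By \eqref{eq3}, this shadow is not a projective plane, so $k$ and $j$ are linked by a double edge.
Therefore $J=I\setminus\{j\}$, and $(k,j)$ is $(n-1,n)$ in type $\textsf{C}_n$
or $(2,3)$ in type $\textsf{F}_4$. In both cases $F$ is a projective space.
\end{proof}

\begin{prop}\label{p3}
Suppose that there is a non-standard block.
Then $\Delta$ is of type {\rm $\textsf{C}_n$} or {\rm $\textsf{F}_4$},
and two distinct points are joined if and only if they lie in a common symp.
If a symp $\Xi$ contains two points of a non-standard block $S$, then $S\subset\Xi$,
and every point of $\Xi$ collinear with two points of $S$ is collinear with all of them.
\end{prop}

\begin{proof}
Let $x$ and $y=s_\beta x$ be distinct points of a non-standard block $S$, as in Proposition \ref{p2}.
We first show that
\begin{enumerate}
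\item[$(*)$] $\beta$ is not a sum of two roots $\beta_1,\beta_2$ having the same length as $\beta$
and satisfying $(x,\beta_1)>0$, $(x,\beta_2)>0$.
\end{enumerate}
Suppose the contrary.
The roots in the plane spanned by $\beta_1,\beta_2$ form a system of type $\textsf{A}_2$,
and $x$ has trivial stabilizer in its Weyl group $W'$.
The six root groups and $T$ generate a Levi subgroup acting on a projective plane.
The stabilizer of $x$ in this subgroup is the flag stabilizer $TU_{\beta_1}U_{\beta_2}U_\beta$.
So the orbit of $x$ is identified with the set of flags of the plane,
and a pair of flags at Weyl distance $w\in W'$ is $G$-equivalent to $(x,wx)$.
Opposite flags are joined, since they correspond to $w=s_\beta$.
Flags at gallery distance $2$ correspond to a rotation $w$.
A reflection sending $x$ to $wx$ would belong to $W'$, which is impossible.
So these flags are not joined, by Lemma \ref{l-sing}.

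Let $A$ be the line through the points of the opposite flags $x,y$,
and let $o\notin A$ be the intersection of their lines.
The group $U_\beta$ consists of the elations whose centre and axis form the flag $x$.
By Proposition \ref{p2}(2), $S$ contains all flags $(q,qo)$ with $q\in A$.
Take a flag $(p,B)$ with $p\notin A$ and $o\notin B$.
It is opposite to $(q,qo)$ unless $q=A\cap B$ or $q=A\cap po$.
These two points are distinct, and the corresponding flags are at gallery distance $2$ from $(p,B)$.
This contradicts the roundness of $S$ and proves $(*)$.

Choose a chamber of the apartment so that $x=\lambda$ and $(\beta,\alpha_j)\le 0$ for all $j\ne k$.
Then $\beta$ is positive and $(\beta,\alpha_k)>0$.
Also $\beta\ne\alpha_k$, since $x$ and $y$ are not collinear.
If $\beta$ and $\alpha_k$ have the same length, then $\gamma=\beta-\alpha_k$
is a positive root of this length and $(\beta,\gamma)>0$.
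Hence $\gamma$ involves $\alpha_k$, that is, $(x,\gamma)>0$, contrary to $(*)$.
So the lengths are different, and the conditions on $\beta$ leave the following possibilities:
\begin{enumerate}
\item[$\bullet$] in type $\textsf{C}_n$, $\beta=2e_k$ if $k<n$, and $\beta=e_{n-1}+e_n$ if $k=n$;
\item[$\bullet$] in type $\textsf{F}_4$, $\beta=1110$ if $k=1$, and $\beta=0110$ or $1221$ if $k=2$
(we list the coefficients of the simple roots).
\end{enumerate}
The root $1221=1110+0111$ is excluded by $(*)$.
In all other cases $x$ and $y$ lie in a symp.
The description of joined pairs now follows from Lemma \ref{l-sing} and
the transitivity of $G$ on non-collinear pairs in symps.

Let $\Xi$ be a symp containing two points of $S$. Then $S\subset\Xi$ by Lemma \ref{l-block}(3).
Let $p\in\Xi$ be collinear with distinct $x,y\in S$.
These three points lie in an apartment of the residue defining $\Xi$.
We extend it to an apartment of $\Delta$ and take in it a chamber $c$ of the residue containing $x$.
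The points of $\Xi$ non-collinear with $x$ form a single cell of $c$,
so $S\setminus\{x\}\subset U_\beta y$ by Proposition \ref{p2}(3).
Since $(p,\beta)=0$, the group $U_\beta$ fixes $p$. Thus $p$ is collinear with all points of $S$.
\end{proof}

\begin{lemma}\label{l-line}
The standard blocks are the lines of $\Sk$.
\end{lemma}

\begin{proof}
Suppose that $F$ is not a line, and keep the notation from the proof of Lemma \ref{l-sing}.
The points $y,\lambda,\lambda'$ lie in a symp.
By \eqref{eq3} and Proposition \ref{p3}, all blocks are standard, so $H$ preserves the collinearity.
Hence the set $Y$ of points having at least two common neighbours with $y$ is admissible.
It contains $\lambda$ and $\lambda'$.

The shadow of the $\{i,k,j\}$-residue is the set of lines of a polar space of rank $3$,
in which $y$ and $z$ are the disjoint lines $e_1-e_3$ and $e_2+e_3$.
Every common neighbour of $y$ and $z$ belongs to this shadow.
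Indeed, in type $\textsf{C}_n$ it contains $y\cap z$;
in type $\textsf{F}_4$ it is a line of ${\mathfrak G}_1$ meeting two disjoint lines
of a symp of ${\mathfrak G}_1$.
The only line coplanar with both $y$ and $z$ is $e_1+e_2$.
So $Y$ is disjoint from the infinite set $U_{\alpha_i}z\subset F$, and $F$ is not round.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}
If all blocks are standard then $H$ consists of collineations by Lemma \ref{l-line},
and Fact \ref{f-coll} applies.
So we suppose that some $h\in H$ sends a line $L$ to a non-standard block $S$.
By Proposition \ref{p3}, $S$ lies in a symp $\Xi$.
For any block $B$, let $B^*$ be the graph whose vertices are the points outside $B$
joined with all points of $B$, and whose edges are the joined pairs.
The graphs $L^*$ and $S^*$ are isomorphic.
There are four cases, and we show that the first three are impossible.

\medskip
{\it Type {\rm $\textsf{C}_n$}, $1<k<n$.}
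Two singular subspaces are joined if and only if they meet in a hyperplane of each.
The line $L$ is defined by incident $A\in{\mathcal G}_{k-1}$ and $A'\in{\mathcal G}_{k+1}$.
Each vertex of $L^*$ either contains $A$ or is contained in $A'$.
Both kinds occur, and vertices of different kinds are not joined. So $L^*$ is disconnected.

On the other hand, $\Xi$ consists of the elements of $\Gk$ containing some $C\in{\mathcal G}_{k-1}$.
For distinct $x,y\in S$, no point of $x\setminus C$ is collinear in the polar space
with a point of $y\setminus C$.
Hence every vertex of $S^*$ contains $C$, and $S^*$ is a complete graph, a contradiction.

\medskip
{\it Type {\rm $\textsf{F}_4$}, $k=2$.}
We regard the elements of ${\mathcal G}_2$ as lines of ${\mathfrak G}_1$.
Two of them are joined if and only if they are concurrent and lie in a symp of ${\mathfrak G}_1$.
The block $L$ consists of the lines through a point $p$ in a plane $P$.
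Each vertex of $L^*$ passes through $p$ or lies in $P$, and as above $L^*$ is disconnected.

The elements of $S$ are pairwise non-coplanar lines through a point $q$ in a symp of ${\mathfrak G}_1$.
So every vertex of $S^*$ passes through $q$.
The lines through $q$ form a dual polar space of rank $3$,
in which $\Xi$ is a quadrangle and joined pairs are those at distance $1$ or $2$.
Each element of this space is at distance at most $1$ from $\Xi$.
Hence each vertex of $S^*$ outside $\Xi$ is joined with all elements of some line of $\Xi$,
and so with an element of $\Xi\setminus S$.
Since $\Xi\setminus S$ is a clique of $S^*$, this graph is connected, a contradiction.

\medskip
{\it Type {\rm $\textsf{F}_4$}, $k=1$.}
Let $Q$ be the $h$-image of a symp containing $L$.
Then $S\subset Q$ and the points of $Q$ are mutually joined.
By Fact \ref{f-meta}(1), every point is joined with some point of $Q$.
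We show that $Q\subset\Xi$.

Suppose the contrary and fix distinct $x,y\in S$.
Every $w\in Q\setminus\Xi$ is joined with $x$ and $y$.
So the line $L_w$ is defined, and it lies in the generalized quadrangle
formed by the common neighbours of $x$ and $y$ in $\Xi$.
Assume that two such lines $L_w$ and $L_{w'}$ are disjoint.
A point $a\in L_w$ is collinear with precisely one point $a'\in L_{w'}$.
By Fact \ref{f-meta}, $a$ is not joined with $w'$, and $a'$ is their only common neighbour.
Consider a symp containing $w$ and $w'$.
The neighbours of $a$ in it form a line through $w$.
This line contains a neighbour of $w'$, which must be $a'$.
Then $a'\in L_w$, a contradiction.

So the lines $L_w$ mutually intersect.
As a generalized quadrangle has no triangles, they have a common point $p$.
By Fact \ref{f-meta}(1), all points of $Q$, including those in $\Xi$,
are equal to or collinear with $p$.
Any point lies in a symp meeting $Q$, and by Fact \ref{f-meta}(1)
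all points of such a symp are at distance at most $2$ from $p$.
This contradicts Fact \ref{f-meta}(3).

Thus $h$ sends all symps containing $L$ into $\Xi$.
The points of the union of two such symps are then mutually joined,
contrary to Fact \ref{f-meta}(1).

\medskip
{\it Type {\rm $\textsf{C}_n$}, $k=1$ or $k=n$.}
We show that every block $B$ has the following property.
\begin{enumerate}
\item[(V)] If $y\in B^*$, the points $x,x'\in B$ are distinct,
$z\in[xy]\setminus\{y\}$ and $z'\in[x'y]\setminus\{y\}$,
then $z,z'$ are joined and $[zz']$ meets $B$.
\end{enumerate}
Since $H$ is transitive on blocks, we can suppose that $B$ is a line.
Then $y$ and $B$ lie in a symp. This is trivial for $k=1$.
For $k=n$, the point $y$ is at distance at most $2$ from all points of $B$,
hence collinear with one of them, and two concurrent lines lie in a symp.

If $y$ is collinear with all points of $B$ then they span a projective plane and (V) is clear.
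Otherwise, let $q$ be the unique neighbour of $y$ on $B$, and take $x_0\in B\setminus\{q\}$.
By Proposition \ref{p3}, $q$ is collinear with all points of the non-standard block $S_0=[x_0y]$.
Let $C$ be the union of the lines $qv$, $v\in S_0$; the line $B$ is one of them.
For distinct $v,v'\in S_0$, take an apartment of the symp containing $q,v,v'$.
One of its root groups fixes all lines of the symp through $q$ and all points of $qv'$,
and is transitive on $qv\setminus\{q\}$. The same holds with $v$ and $v'$ interchanged.
So the block through any point of $qv\setminus\{q\}$ and any point of $qv'\setminus\{q\}$
is the image of $S_0$ under an element of $G$ fixing all lines of the symp through $q$.
This block lies in $C$ and meets $B$.
Hence any two points of $C$ are joined by a block which lies in $C$ and meets $B$, and (V) follows.

By (V), the symp $\Xi$ with the blocks contained in it is a projective space.
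Its dimension is at least $3$, since it contains disjoint lines.
For $p\in\Xi$, let $p^\perp$ consist of $p$ and its neighbours in $\Xi$.
By Proposition \ref{p3}, this is a subspace of the projective space.
It is a maximal proper subspace of the polar space $\Xi$, so it is a projective hyperplane.
Thus $p\mapsto p^\perp$ is a polarity all of whose points are absolute.
By the Birkhoff--von Neumann theorem, it is defined by a non-degenerate alternating form.

If $k=1$ then the case (\textsf{S}) is realized,
and $H$ consists of collineations of the ambient projective space.
If $k=n$ then the case (\textsf{P}) is realized, by Fact \ref{f-par}.
Here $x,y$ are joined if and only if $x^+,y^+$ are collinear.
The lines of a half-spin space are determined by its collinearity relation \cite{Chow},
so $H$ consists of collineations of this space.
In both cases we conclude by applying Fact \ref{f-coll} to $\widetilde\Delta$.
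\qed

\subsection{Proof of Theorem \ref{t2}}
Let $H$ be the group formed by the first components of all pairs $(f,f')$ preserving $R$.
It contains $G$. For $y\in{\mathcal G}_l$ put $R(y)=\{x:(x,y)\in R\}$.
This set is cellular, both it and its complement are infinite, and
\begin{equation}\label{eq4}
f(R(y))=R(f'(y)).
\end{equation}
So Theorem \ref{t3} applies to $f$ and, by symmetry, to $f'$.

The stabilizer of $R(y)$ in $G$ is the maximal parabolic subgroup $G_y$.
If $f$ is induced by an automorphism $g$ of $\Delta$, then \eqref{eq4} gives
$G_{g(y)}=G_{f'(y)}$, so $g$ induces $f'$ as well.
The same holds with $f$ and $f'$ interchanged.
Suppose now that neither of them is induced by an automorphism of $\Delta$.
Then both Grassmannians are extendable.
In polar and dual polar spaces the lines are determined by the collinearity,
so neither $f$ nor $f'$ preserves the collinearity in both directions.

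If $k\ne l$, we can suppose that $k=1$ and $l=n$.
Then $R(y)$ is the maximal singular subspace $y$ or its complement.
By \eqref{eq4}, $f$ permutes the maximal singular subspaces and preserves the collinearity,
a contradiction. Therefore $k=l$.

Let $g$ be the automorphism of $\widetilde\Delta$ inducing $f$.
Consider $R(y)$ as a set of vertices of $\widetilde\Delta$ via $x\mapsto x^+$.
The Weyl distance between $x$ and $y$ is determined by those from $x^+$ to $y^+$ and $y^-$.
Hence the stabilizer of $R(y)$ in the group of type preserving automorphisms of $\widetilde\Delta$
is a proper subgroup containing the stabilizer of the edge $\{y^+,y^-\}$.
So it is the stabilizer of $y^+$, of $y^-$ or of the edge,
and the alternative is the same for all $y$.
In the last case \eqref{eq4} shows that $g$ permutes the edges $\{y^+,y^-\}$,
so $g(y^-)=f(y)^-$.
Then $f$ preserves the incidence of $x^+$ and $y^-$, hence the collinearity, a contradiction.

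Thus $R$ is of sign $\varepsilon$ for some $\varepsilon$.
A non-trivial relation of sign $\varepsilon$ is a non-trivial invariant relation
between two Grassmannians of $\widetilde\Delta$.
These are not extendable, so the last assertion of the theorem follows from the part already proved.
\qed

\subsection{Proof of Theorem \ref{t1}}
Let $f$ preserve $R$. It also preserves the symmetric difference $R'$ of $R$ and the equality,
which is a non-trivial invariant relation.
Suppose that $f$ is not induced by an automorphism of $\Delta$.
By Theorem \ref{t2}, $\Gk$ is extendable and each of $R,R'$ is of sign $+$ or $-$.
A relation of sign $-$ does not distinguish equal points from collinear ones,
so $R$ and $R'$ are not both of sign $-$.
Hence one of them is of sign $+$, and then so is the other.
As $R$ is non-trivial, the case (\textsf{P}) is realized.

In that case, every bijection preserving a non-trivial relation of sign $+$
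is a collineation of the half-spin space by Theorem \ref{t2}.
Conversely, such collineations preserve $\lceil d/2\rceil$,
which is the distance in the collinearity graph of this space.
\qed

\section{Final remark}
Theorem \ref{t1} can be stated in terms of permutation groups.
Let $H$ be a group of bijections of $\Gk$ which contains $G$ and is not $2$-transitive.
Any orbit of $H$ on pairs of distinct points is a non-trivial invariant relation.
So $H$ is induced by automorphisms of $\Delta$ or, in the case (\textsf{P}), of $\widetilde\Delta$.
Our arguments do not describe the $2$-transitive overgroups of $G$ beyond Theorem \ref{t3}.
For projective spaces over infinite fields, the closed ones are described in \cite{BR}.

\begin{thebibliography}{99}

\bibitem{AB}
P. Abramenko, K. S. Brown, {\it Buildings: Theory and Applications}, Springer, 2008.

\bibitem{BH}
A. Blunck, H. Havlicek, {\it On bijections that preserve complementarity of subspaces},
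Discrete Math. 301 (2005), 46--56.

\bibitem{BR}
F. Bogomolov, M. Rovinsky, {\it Collineation group as a subgroup of the symmetric group},
Cent. Eur. J. Math. 11 (2013), 17--26.

\bibitem{BPP}
L. Brailovsky, D. V. Pasechnik, C. E. Praeger,
{\it Subsets close to invariant subsets for group actions},
Proc. Amer. Math. Soc. 123 (1995), 2283--2295.

\bibitem{BV}
S. Busch, H. Van Maldeghem,
{\it Lines and opposition in Lie incidence geometries of exceptional type}, arXiv:2602.01110.

\bibitem{Chow}
W.-L. Chow, {\it On the geometry of algebraic homogeneous spaces},
Ann. of Math. 50 (1949), 32--67.

\bibitem{Cohen1}
A. M. Cohen, {\it An axiom system for metasymplectic spaces},
Geom. Dedicata 12 (1982), 417--433.

\bibitem{Cohen2}
A. M. Cohen, {\it Point-line characterizations of buildings},
in: Buildings and the Geometry of Diagrams, Lecture Notes in Math. 1181, Springer, 1986.

\bibitem{DP}
A. De Schepper, A. Pasini,
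{\it Maps related to polar spaces preserving an extremal Weyl distance},
Combinatorial Theory 5(2) (2025), \#8.

\bibitem{DV1}
A. De Schepper, H. Van Maldeghem,
{\it Graphs, defined by Weyl distance or incidence, that determine a vector space},
Linear Algebra Appl. 449 (2014), 435--464.

\bibitem{DV2}
A. De Schepper, H. Van Maldeghem,
{\it Maps related to polar spaces preserving a Weyl distance or an incidence condition},
arXiv:1904.02976.

\bibitem{KV}
A. Kasikova, H. Van Maldeghem, {\it Vertex opposition in spherical buildings},
Des. Codes Cryptogr. 68 (2013), 285--318.

\bibitem{LPS}
M. W. Liebeck, C. E. Praeger, J. Saxl,
{\it A classification of the maximal subgroups of the finite alternating and symmetric groups},
J. Algebra 111 (1987), 365--383.

\bibitem{Lim}
M.-H. Lim, {\it Surjections on Grassmannians preserving pairs of elements with bounded distance},
Linear Algebra Appl. 432 (2010), 1703--1707.

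\bibitem{LPW}
W. Liu, M. Pankov, K. Wang,
{\it Transformations of polar Grassmannians preserving certain intersecting relations},
arXiv:1307.2316.

\bibitem{Neumann}
P. M. Neumann, {\it The structure of finitary permutation groups},
Arch. Math. 27 (1976), 3--17.

\bibitem{Pankov}
M. Pankov, {\it Base subsets of polar Grassmannians},
J. Combin. Theory Ser. A 114 (2007), 1394--1406.

\bibitem{Tits}
J. Tits, {\it Buildings of Spherical Type and Finite BN-Pairs},
Lecture Notes in Math. 386, Springer, 1974.

\end{thebibliography}

\end{document}
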